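\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}
\title[Stability of the Kaluza--Klein monopole]{Asymptotic stability of the Kaluza--Klein monopole under biaxial perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kaluza--Klein monopole is the product of a time axis with the self-dual Taub--NUT space. It is a static soliton of the Einstein vacuum equations in $4+1$ dimensions. In 2006 Bizo\'n, Chmaj and Gibbons gave numerical and analytical evidence that it is asymptotically stable within the biaxial Bianchi IX class. We prove this. Small perturbations in this class are causally geodesically complete and converge to the monopole, and their excess Bondi mass decays at least like the inverse cube of retarded time. The proof rests on a nonlinear Darboux transform built from the self-duality equations, and on recovering the metric from the transformed variables.
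\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the long-time behavior of solutions of the Einstein vacuum equations $\mathrm{Ric}(g)=0$ on $\R\times\R^4$ near the Kaluza--Klein monopole. This solution was found by Sorkin \cite{So} and by Gross and Perry \cite{GrP}. It is static, smooth and complete, and it has no horizon. We show that it is asymptotically stable under perturbations which keep its spatial symmetries. The precise statement is Theorem~\ref{thm}.

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant one-forms on $SU(2)=S^3$, so that $\frac14\sum\sigma_i^2$ is the unit round metric. Up to scaling, the monopole is
\begin{equation}\label{KK}
g_0=-dt^2+\Big(1+\frac1\rho\Big)\big(d\rho^2+\rho^2(\sigma_1^2+\sigma_2^2)\big)+\Big(1+\frac1\rho\Big)^{-1}\sigma_3^2 .
\end{equation}
Near $\rho=0$ space looks like $\R^4$. For large $\rho$ it is a twisted circle bundle over $\R^3$ with fibers of nearly constant length, and the twist is the magnetic charge. The mass of the monopole is fixed by the length of the fibers, so it is not a small perturbation of a flat spacetime.

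Stability problems in Kaluza--Klein theory go back at least to Witten \cite{Wi}. The flat product $\R^{1+3}\times S^1$ was shown to be stable by Wyatt \cite{Wy} for circle-invariant data, and by Huneau, Stingo and Wyatt \cite{HSW} without symmetry. Products of a Minkowski space of high dimension with a compact manifold of special holonomy are treated in \cite{ABWY}. These results do not cover the monopole. For the monopole, Gibbons and Perry \cite{GPe} derived a Bogomolny bound on the mass. Its dynamics was studied by Bizo\'n, Chmaj and Gibbons \cite{BCG} in the biaxial Bianchi IX class, which was introduced in \cite{BCS} and allows gravitational waves depending on time and radius only. They found evidence that small perturbations settle down to the monopole, while large ones collapse to a black hole. We know of no earlier proof of the first statement. The closest rigorous results are the orbital stability of the five-dimensional Schwarzschild black hole in the Bianchi IX class, due to Dafermos and Holzegel \cite{DH}, and its biaxial asymptotic stability, due to Holzegel \cite{Ho}. In those problems the orbits of the symmetry group stay away from a regular center. The monopole has such a center, and the equations are supercritical there with respect to the mass.

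Our starting point comes from the theory of self-dual vortices. Landoulsi and Shahshahani \cite{LS} proved equivariant asymptotic stability of vortices in Manton's model on the hyperbolic plane. They apply the nonlinear Bogomolny operator to the full solution, estimate the result as a new unknown, and recover the perturbation from it on each time slice. This nonlinear Darboux transform removes the nonlocal terms which the constraint equations create at the linear level. A similar transform was used by Kim, Kwon and Oh \cite{KKO}. See also \cite{LPPSS} for the recent equivariant stability theorem for the relativistic vortex. Here the transform is carried over to a quasilinear problem, with the self-duality of the Taub--NUT metric in place of the vortex equations.

\subsection{Structure of the equations in the biaxial case}
A biaxial metric has the form
\begin{equation}\label{ansatz}
g=\fg+\frac{r^2}{4}\Big(e^{2B}(\sigma_1^2+\sigma_2^2)+e^{-4B}\sigma_3^2\Big),
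\end{equation}
where $\fg$ is a Lorentzian metric on the two-dimensional space of orbits, and $r$, $B$ are functions on that space. The set $r=0$ is called the axis. Let $\nabla$ and $\Box$ refer to $\fg$, and put
\[
A=\fg(\nabla r,\nabla r),\qquad U(B)=\tfrac13\big(4e^{-2B}-e^{-8B}\big).
\]
In null coordinates, $\fg=-\Omega^2du\,dv$, the vacuum equations read (see \cite{BCS,DH})
\begin{gather}
\Box r=\frac2r\big(U(B)-A\big),\qquad \Box B+\frac3r\nabla r\cdot\nabla B=-\frac{U'(B)}{2r^2},\label{waves}\\
\partial_u(\Omega^{-2}\partial_ur)=-2r\Omega^{-2}(\partial_uB)^2,\qquad
\partial_v(\Omega^{-2}\partial_vr)=-2r\Omega^{-2}(\partial_vB)^2.\label{ray}
\end{gather}
They also include a wave equation for $\log\Omega$, which is needed only in the appendix.

The Bogomolny structure is expressed by the identity
\begin{equation}\label{super}
U=W^2-\tfrac14(W')^2,\qquad W(B)=\tfrac13\big(4e^{-B}-e^{-4B}\big).
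\end{equation}
Indeed, let $x=\int_0^\rho(1+1/\rho')^{1/2}d\rho'$ be the distance from the center in \eqref{KK}. The monopole has $\fg=-dt^2+dx^2$, $r=r_0(x)$ and $B=B_0(x)$, and these functions solve the first order self-duality equations (see \cite{GPo})
\begin{equation}\label{bogo}
r_0'=W(B_0),\qquad B_0'=-\frac{W'(B_0)}{2r_0}.
\end{equation}
The function $r_0$ is an increasing bijection of $[0,\infty)$. On any biaxial spacetime we \emph{define} the function $x$ by $r=r_0(x)$, and we set
\[
\e=B-B_0(x),\qquad w=r^{3/2},\qquad W_0=W(B_0(x)).
\]
As in \cite{BCS}, we describe solutions in the polar gauge
\begin{equation}\label{polar}
\fg=L^2(-n^2dt^2+dx^2),\qquad n(t,0)=1,
\end{equation}
where $L=W_0/\sqrt A$. We write $T=n^{-1}\partial_t$, and $\Sigma_t$ for the level sets of $t$. The monopole is the solution with $\e=0$ and $L=n=1$.

\subsection{The main result and outline of the argument}
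The free initial data are $(\e_0,\e_1)=(\e,T\e)|_{t=0}$. They are smooth even functions of $x$ which vanish at $x=0$. When they are small, the constraints determine from them a smooth vacuum initial data set on $\R^4$, see Lemma~\ref{lem:data}.

Near the axis $x^{-2}\e$ behaves like a radial wave in eight space dimensions. We therefore regard even functions of $x$ as radial functions on $\R^8$, and write $H^k$ for the Sobolev space on the unit ball of $\R^8$. Fix $s=20$. With $\chi=((w\e_0)',w\e_1)$, let
\[
\|(\e_0,\e_1)\|=\|x^{-2}\e_0\|_{H^{s+1}}+\|x^{-2}\e_1\|_{H^s}
+\sup_{x\ge1}\Big(x^2|\chi|+\sum_{j\le s}|\partial_x^j\chi|\Big).
\]

Reduction along the fibers gives a spherically symmetric four-dimensional metric. In the Einstein frame its area radius is $R=(r/2)^{3/2}$ and its Hawking mass is $\frac R2(1-\frac9{16}e^{2B}A)$. Let $C_\tau$ be the future light cone of the point $t=\tau$ of the axis. The Bondi mass $M(\tau)$ is the limit of the Hawking mass along $C_\tau$. For the monopole it equals $\frac14$.

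\begin{theorem}\label{thm}
There is $\delta_0>0$ with the following property. If $\|(\e_0,\e_1)\|\le\delta\le\delta_0$, then the maximal globally hyperbolic development of the data is $\R\times\R^4$, with a smooth metric of the form \eqref{ansatz}, \eqref{polar}. It is causally geodesically complete, and
\begin{equation}\label{decay}
|\e|+|\partial_x\e|+|\partial_t\e|+|L-1|\lesssim\frac{\delta}{1+|t|+x},\qquad |n-1|\lesssim\frac{\delta}{1+|t|}.
\end{equation}
For $\tau\ge0$ the Bondi mass exists and satisfies
\begin{equation}\label{bondi}
0\le M(\tau)-\tfrac14\lesssim\delta^2(1+\tau)^{-3}.
\end{equation}
\end{theorem}

\begin{remark}
The data may have a tail $\e_0\sim c/x$. A different length of the fibers at infinity is covered by scaling. The value of $s$ has not been optimized. We make no claim about perturbations outside the class \eqref{ansatz}, or about the collapse of large data seen in \cite{BCG}.
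\end{remark}

\subsubsection*{Outline of the argument}
In the gauge \eqref{polar} the coefficient $A$ is a nonlocal function of $B$, already at the linear level. Following the idea of \cite{LS}, we take as new unknowns the defects of the full solution in the two equations \eqref{bogo}. They are called $m$ and $\psi_\pm$ below. The derivatives of $m$ turn out to be quadratic in the defects. Thus the only nonlocal quantity left is of second order, and it controls $\psi_\pm$ in $L^2$. We then recover $\e$ from $\psi_\pm$ by integrating inward. The use of a superpotential such as $W$ to build a positive mass is due to Boucher \cite{Bo} and Townsend \cite{To}.

This gives bounds for $\e$, uniformly in time, away from the axis. There the derivatives of $\e$ along outgoing rays satisfy a triangular system of transport equations, as in Christodoulou's work \cite{Chr}. So the waves which enter the core $x\le1$ are small in a high norm, whatever has happened in the core before. In the core we use a multiplier from the theory of boundary damping \cite{Chen} to show that high frequencies leave at a fixed rate. Low frequencies are again controlled by $m$. Global existence follows.

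Decay comes from a weighted estimate on the cones $C_\tau$, of the kind introduced by Dafermos and Rodnianski \cite{DR}. The linearized potential is repulsive enough for this estimate to hold all the way to the axis.

\medskip
\noindent\textbf{Notation:} The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of the solution, of $\delta$ and of time, and $f\simeq g$ means $f\lesssim g\lesssim f$. A prime is a derivative in $B$ on $U$ and $W$, and a derivative in $x$ otherwise. Outgoing and ingoing rays are the level curves of $u$ and $v$, respectively.

\section{Derivation of the equations and analysis of the transformed variables}\label{sec:eq}
We first introduce the transformed variables and write the equations in terms of them. We then show how they control $\e$. Throughout, $\cQ$ is the space of orbits of the future development of the data, as described in Appendix~\ref{app}, and
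\[
\cR=\{\partial_ur<0<\partial_vr\}\subset\cQ .
\]

\subsection{Derivation of the equations}
On $\cR$ we have $A>0$. We define there
\[
D_+=\frac{\partial_v}{\partial_vx},\qquad D_-=\frac{\partial_u}{\partial_ux},\qquad
\ell=\frac{\partial_u\partial_vx}{\partial_ux\,\partial_vx},\qquad L=\frac{W_0}{\sqrt A}.
\]
Thus $D_+$ and $D_-$ are the derivatives with respect to $x$ along outgoing and ingoing rays. Since $\fg(\nabla x,\nabla x)=L^{-2}$,
\begin{equation}\label{frame}
\begin{gathered}
L^2\Box f=D_\mp D_\pm f+\ell D_\pm f,\qquad 2L^2\nabla x\cdot\nabla f=D_+f+D_-f,\\
D_-\log\partial_vx=D_+\log|\partial_ux|=\ell .
\end{gathered}
\end{equation}
We define $\partial_x$ and $T$ on $\cR$ by $D_\pm=\partial_x\pm T$. In the gauge \eqref{polar} they have their previous meaning, and $\partial_x\log n=\ell$. Differentiating $A=-4\Omega^{-2}\partial_ur\,\partial_vr$ and using \eqref{waves} and \eqref{ray}, we get
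\begin{equation}\label{DA}
D_\pm A=\frac{2W_0}{r}(U-A)-\frac{2r}{W_0}A\,(D_\pm B)^2 .
\end{equation}

The nonlinear Darboux transform is
\begin{equation}\label{darboux}
m=r^2\big(W(B)-\sqrt A\big),\qquad \psi_\pm=D_\pm B+L\,\frac{W'(B)}{2r}.
\end{equation}
By \eqref{bogo} these quantities vanish on the monopole.

\begin{lemma}\label{lem:mass}
On $\cR$,
\begin{equation}\label{Dm}
D_\pm m=L^{-1}w^2\psi_\pm^2-L\,\frac{m^2}{w^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha=\sqrt A$ and $X=L^{-1}D_\pm$. Then $Xr=\alpha$, and \eqref{DA} gives $X\alpha=(U-\alpha^2)/r-r(XB)^2$. By \eqref{super},
\begin{align*}
Xm&=2r\alpha(W-\alpha)+r^2W'\,XB-r(U-\alpha^2)+r^3(XB)^2\\
&=r^3\Big(XB+\frac{W'}{2r}\Big)^2-r(W-\alpha)^2.\qedhere
\end{align*}
\end{proof}

To compute with the background we use $a=\sqrt{\rho(1+\rho)}$ and $y=(1+\rho)^{-1}$, as functions of $x$. They are smooth, $a$ is odd and $y$ is even. We have $r=2ay^{1/3}$, $e^{-3B_0}=y$, and
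\begin{equation}\label{back}
\begin{gathered}
a'=1-\frac y2,\qquad y'=-\frac{y(1-y)}a,\qquad \frac{W_0}r=\frac{4-y}{6a},\qquad B_0'=\frac{1-y}{3a},\\
\frac{w'}w=\frac{4-y}{4a},\qquad \frac{w''}w=\frac1{a^2}\Big(\frac y2-\frac{5y^2}{16}\Big).
\end{gathered}
\end{equation}
Moreover $a\simeq x$, $y\simeq(1+x)^{-1}$ and $w^2\simeq x^3/(1+x)$. For the solution we put
\[
\varphi=w\e,\qquad \mu=\frac m{r^2W_0},\qquad Y=e^{-3B}=ye^{-3\e},\qquad Z=3e^B\sqrt A .
\]
It follows from the definitions that
\begin{equation}\label{Z}
Z=4-Y-(4-y)e^\e\mu,\qquad L=\frac{(4-y)e^\e}{Z},\qquad |\mu|\simeq\frac{x|m|}{w^2}.
\end{equation}

\begin{lemma}\label{lem:eq}
On $\cR$,
\begin{equation}\label{main}
D_\mp D_\pm\varphi+\ell D_\pm\varphi=G,
\end{equation}
and $\psi_\pm$, $\ell$ and $G$ are given by
\begin{align}
\psi_\pm&=D_\pm\e-\frac{4-y}{3a}\Big(\frac{1-Y}Z-\frac{1-y}{4-y}\Big),\label{psi}\\
\ell&=\frac{4-y}a\Big(\frac{4-Y^2}{Z^2}-\frac{4-y^2}{(4-y)^2}\Big),\label{ell}\\
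G&=(w''+\ell w')\e+\frac{w(4-y)}{a^2}\Big(\frac{y-Y^2}{Z^2}-\frac{y-y^2}{(4-y)^2}\Big).\label{G}
\end{align}
\end{lemma}
\begin{proof}
We have
\[
\frac{W'}{\sqrt A}=-\frac{4(1-Y)}Z,\qquad \frac UA=\frac{3(4-Y^2)}{Z^2},\qquad \frac{U'}A=-\frac{24(1-Y^2)}{Z^2}.
\]
The first identity and \eqref{back} give \eqref{psi}. By \eqref{waves}, $\ell=L^2\Box x$ is the sum of $2W_0U/(rA)$ and a fixed function of $x$. That function is determined by the fact that $\ell=0$ on the monopole. This gives \eqref{ell}. By \eqref{frame}, the equation for $B$ is
\[
D_\mp D_\pm B+\ell D_\pm B+\frac{w'}w(D_++D_-)B=\frac{(4-y)^2(1-Y^2)}{3a^2Z^2}.
\]
Insert $B=B_0+\e$ and move $\ell B_0'$ to the right. Since $(4-y)(1-Y^2)-(1-y)(4-Y^2)=3(y-Y^2)$,
\[
D_\mp D_\pm\e+\ell D_\pm\e+\frac{w'}w(D_++D_-)\e=\frac{(4-y)(y-Y^2)}{a^2Z^2}+f(x),
\]
where $f$ is again determined by the monopole. Multiplying by $w$ gives \eqref{main} and \eqref{G}.
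\end{proof}

Note that $\ell$ and $G$ depend only on $(x,\e,m)$. Near the axis we use the variables
\[
b=x^{-7/2}\varphi,\qquad P=Tb,\qquad \kappa=x^{-4}m .
\]
They are smooth and even in $x$, because $B$ and $A$ are, with $B=0$ and $A=1$ on the axis. Let $\Delta$ be the Laplacian of $\R^8$.

\begin{lemma}\label{lem:axis}
For $x\le1$ and $b$, $\kappa$ small, the equations in the gauge \eqref{polar} take the form
\begin{gather}
\partial_tb=nP,\qquad \partial_tP=n\big(\Delta b+F_1\,x\partial_xb+F_2\big),\qquad \partial_x\log n=\ell=xF_1,\label{core}\\
\kappa(t,x)=x^2\int_0^1\lambda^5S(t,\lambda x)\,d\lambda .\label{kappa}
\end{gather}
Here $F_1$ and $F_2$ are smooth functions of $(x^2,b,\kappa)$ which vanish when $b=\kappa=0$. The function $S$ is a smooth function of $(x^2,b,x\partial_xb,P,\kappa)$ which vanishes to second order in the last four arguments. The same is true of $T\kappa$.
\end{lemma}
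\begin{proof}
The quantities $\e$ and $\mu$ are $x^2b$ and $x^2\kappa$ times smooth functions of $x^2$. By \eqref{ell}, $x\ell$ is a smooth function of $(x^2,\e,\mu)$ which vanishes when $\e=\mu=0$. Hence $\ell=xF_1$.

By \eqref{G}, $\Phi=x^2G/w-\frac{35}4\e$ is also a smooth function of $(x^2,\e,\mu)$ which vanishes when $\e=\mu=0$. At $x=0$ we have $y=1$ and $x/a=2$. So at the origin $\partial_\e\Phi=\frac34+8-\frac{35}4=0$, and $\partial_\mu\Phi=0$ because $y-Y^2=0$ there. Thus $\Phi$ vanishes to second order at the origin, and $x^{-4}\Phi$ is smooth in $(x^2,b,\kappa)$. Equation \eqref{main} reads $T^2\varphi=\partial_x^2\varphi+\ell\partial_x\varphi-G$, and $\partial_x^2\varphi-\frac{35}{4x^2}\varphi=x^{7/2}\Delta b$. This gives \eqref{core} with $F_2=\frac72F_1b-(r/x)^{3/2}x^{-4}\Phi$.

In the same way \eqref{psi} gives $\psi_\pm=x(\Psi_1\pm x\Psi_2)$, where $\Psi_1$ and $\Psi_2$ are smooth in $(x^2,b,x\partial_xb,P,\kappa)$ and vanish with the last four arguments. The sum of the two equations \eqref{Dm} gives $\partial_x(x^4\kappa)=x^5S$, which is \eqref{kappa}. Their difference gives $T\kappa=2L^{-1}(r^3/x)\Psi_1\Psi_2$.
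\end{proof}

\subsection{Analysis of the potential $V$ and of the mass $m$}
Define
\begin{equation}\label{V}
V=\frac1{a^2}\Big(\frac y2+y^2\Big(\frac{18}{(4-y)^2}-\frac5{16}\Big)\Big).
\end{equation}
The expression in the outer parentheses is positive and increasing for $0<y\le1$. Since $y$ decreases and $a$ increases with $x$,
\begin{equation}\label{repulsive}
V\simeq x^{-2}(1+x)^{-1},\qquad (aV)'\le0 .
\end{equation}

\begin{lemma}\label{lem:coef}
There is $\eta_0>0$ such that, wherever $|\e|+|\mu|\le\eta_0$ in $\cR$, we have $Z\ge2$, $\frac12\le L\le2$, $|L-1|\lesssim|\e|+|\mu|$, and
\begin{gather}
D_\pm\e=\psi_\pm+\gamma\e+O(|m|/w^2),\qquad 0\le\gamma\lesssim1/x,\label{ode}\\
|\ell|\lesssim\frac{y|\e|+|\mu|}x,\qquad |G-V\varphi|\lesssim\frac{y|\e|+|\mu|}{x^2}|\varphi|+\frac{y|m|}{xw}.\label{coef}
\end{gather}
\end{lemma}
\begin{proof}
The first claims follow from \eqref{Z}. The expressions in large parentheses in \eqref{psi}, \eqref{ell} and \eqref{G} are smooth in $(y,\e,\mu)$, and they vanish when $\e=\mu=0$. When $\mu=0$ they depend on $\e$ only through $Y=ye^{-3\e}$, and the first one is increasing in $\e$. This gives \eqref{ode} and the bound for $\ell$. The third one is $y$ times a smooth function, and it equals
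\[
\frac{18y^2}{(4-y)^3}\,\e+O\big(y(\e^2+|\mu|)\big).
\]
Together with \eqref{back} and \eqref{Z} this gives the bound for $G-V\varphi$.
\end{proof}

\begin{remark}
The linearization of $\frac w2(\psi_++\psi_-)$ is $\mathcal D\varphi$, where $\mathcal D=\partial_x-\frac1a\big(\frac{4-y}4+\frac{3y}{4-y}\big)$. One checks that $-\partial_x^2+V=\mathcal D^*\mathcal D$. Lemma~\ref{lem:mass} is the nonlinear form of this factorization.
\end{remark}

\begin{lemma}\label{lem:pos}
We have $\partial_ur<0$ on $\cQ$, and $m\ge0$ on $\cR$. The past outgoing ray from a point of $\cR$ stays in $\cR$.
\end{lemma}
\begin{proof}
The initial slice $\Sigma_0$ lies in $\cR$, and every ingoing ray starts on it. So the first and last claims follow from \eqref{ray}. By \eqref{Dm}, $m$ satisfies $m'+(Lm/w^2)m\ge0$ along $\Sigma_0$ and along outgoing rays in $\cR$. The coefficient $Lm/w^2$ is bounded near the axis, where $m=O(x^4)$. Hence $m\ge0$ on $\Sigma_0$, and then on all of $\cR$, because outgoing rays start on $\Sigma_0$ or on the axis.
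\end{proof}

The next lemma inverts the Darboux transform. We apply it on three kinds of curves. Put $\Psi=|\psi_+|$ on outgoing rays, $\Psi=|\psi_-|$ on ingoing rays, and $\Psi=(\frac12\psi_+^2+\frac12\psi_-^2)^{1/2}$ on the slices $\Sigma_t$.

\begin{lemma}\label{lem:recover}
Consider a segment $x_1\le x\le x_2$ of such a curve in $\cR$. Suppose that $|\e|+\mu\le\eta_0$ on it and that $\int_{x_1}^{x_2}mw^{-2}dx\le1$. Then on this segment
\begin{equation}\label{recover}
m(x)+\int_x^{x_2}w^2\Psi^2\,dx'\simeq m(x_2),\qquad |\e(x)|\le|\e(x_2)|+C\,\frac{\sqrt{x\,m(x_2)}}{w(x)}.
\end{equation}
\end{lemma}
\begin{proof}
Along the curve $m'+(Lm/w^2)m=L^{-1}w^2\Psi^2$. The integrating factor lies between $1$ and $e^2$, and $m\ge0$. This proves the first claim, which also gives $\int m^2w^{-2}dx\lesssim m(x_2)$. Since $\gamma\ge0$, \eqref{ode} implies $|\e|'\ge-\Psi-Cm/w^2$. Integrate this from $x$ to $x_2$, and use the Cauchy--Schwarz inequality with $\int_x^\infty w^{-2}dx'\simeq x/w(x)^2$.
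\end{proof}

\section{Proof of Theorem~\ref{thm}}
By time reversal it is enough to consider $t\ge0$. In Subsection~\ref{ss:prop} we prove bounds which are uniform in time. In Subsection~\ref{ss:thm} we deduce global existence, decay and completeness. Throughout, $\|(\e_0,\e_1)\|\le\delta$ and $\delta$ is small.

\subsection{The main proposition}\label{ss:prop}
We say that $\Sigma_t$ \emph{exists} if the axis extends to proper time $t$, and the integral curve of $\nabla r$ from that point stays in $\cR$ and reaches every value of $x$. In that case we set
\[
\cN(t)=\|b(t)\|_{H^{s+1}}+\|P(t)\|_{H^s}+\|\kappa(t)\|_{H^s}.
\]

\begin{prop}\label{prop}
Suppose that $\Sigma_t$ exists for $0\le t\le t_1$. Then, for these $t$ and with constants independent of $t_1$, we have $\cN(t)\lesssim\delta$, $|n-1|\lesssim\delta$, and
\begin{equation}\label{unif}
|\varphi|\lesssim\delta,\qquad |\e|+\mu\lesssim\frac\delta{1+x},\qquad |D_+\varphi|+|\ell|+\frac m{w^2}\lesssim\frac\delta{(1+x)^2}.
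\end{equation}
\end{prop}

The proof takes four lemmas. The first two hold on all of $\cQ$ and assume nothing about the evolution in the core.

\begin{lemma}\label{lem:ext}
Every point of $\cQ$ with $x\ge\frac12$ lies in $\cR$, and at such points
\begin{equation}\label{ext}
0\le m\lesssim\delta^2,\qquad|\varphi|\lesssim\delta,\qquad |D_+\varphi|+|\ell|\lesssim\delta x^{-2},\qquad |G|\lesssim x^{-3}(|\varphi|+m).
\end{equation}
\end{lemma}
\begin{proof}
The ingoing ray through the point starts on $\Sigma_0$, say at $x=x_2$, and $x$ decreases along it. By Lemma~\ref{lem:data}, $m(x_2)\lesssim\delta^2$ and $|\e(x_2)|\lesssim\delta/x_2$. Follow the ray as long as $x\ge\frac12$, $A>0$ and $|\e|+m\le\eta$, where $\eta$ is a small constant. Lemma~\ref{lem:recover} applies and gives
\[
m\lesssim\delta^2,\qquad|\e|\lesssim\delta x^{-1/2}.
\]
This improves the bound by $\eta$. It also gives $Z\ge2$, which keeps $A$ positive. By continuity these estimates hold on the whole part of the ray where $x\ge\frac12$. The bounds for $\ell$ and $G$ follow from \eqref{coef} and \eqref{repulsive}.

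So far $|G|\lesssim\delta x^{-5/2}$. We integrate $D_-(D_+\varphi)+\ell D_+\varphi=G$ along ingoing rays and get $|D_+\varphi|\lesssim\delta x^{-3/2}$. Next we integrate this bound backward along outgoing rays, until they meet $\Sigma_0$ or $x=\frac12$. This gives $|\varphi|\lesssim\delta$, and so $|G|\lesssim\delta x^{-3}$. A second integration along ingoing rays gives $|D_+\varphi|\lesssim\delta x^{-2}$.
\end{proof}

Consider a smooth function of $x\ge1$, of $(\e,m)$ near zero, and of finitely many further variables. We say that it has \emph{order} $-j$ if it vanishes when all arguments other than $x$ vanish, and if it and all its partial derivatives are $O(x^{-j})$, locally uniformly in the other arguments.

\begin{lemma}\label{lem:high}
Let $h_k=D_+^k\varphi$. For $x\ge1$ and $1\le k\le s+1$ we have $|h_k|\lesssim\delta$, and
\begin{equation}\label{convert}
h_k=(2\partial_x)^{k-1}D_+\varphi+R_k,
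\end{equation}
where $R_k$ is a function of order $0$ of $x$, $\e$, $m$ and $\partial_x^iD_\pm\varphi$, $i\le k-2$.
\end{lemma}
\begin{proof}
The expression in parentheses in \eqref{ell} vanishes when $y=\mu=0$, and the one in \eqref{G} vanishes when $y=0$. Hence $\ell$ and $G$ have order $-2$. By \eqref{Dm} and \eqref{psi}, $D_\pm\e$ and $D_\pm m$ are functions of order $0$ of $(x,\e,m,D_\pm\varphi)$. By \eqref{frame}, $[D_-,D_+]=-\ell(D_+-D_-)$. Starting from \eqref{main}, induction gives
\begin{equation}\label{hier}
D_-h_k=-k\ell h_k+G_k,\qquad G_1=G,\qquad G_{k+1}=(D_++\ell)G_k-k(D_+\ell+\ell^2)h_k .
\end{equation}
By the chain rule, $G_k$ is a function of order $-2$ of $(x,\e,m,h_1,\dots,h_{k-1})$. In particular $D_-\varphi$ does not occur in it.

Since $D_+=2\partial_x-D_-$, we have $h_{k+1}=2\partial_xh_k+k\ell h_k-G_k$. This proves \eqref{convert} by induction. It follows that $|h_k|\lesssim\delta$ on $\Sigma_0\cap\{x\ge1\}$ for $k\le s+1$. If $h_1,\dots,h_{k-1}$ are $O(\delta)$ for $x\ge1$, then $|G_k|\lesssim\delta x^{-2}$ there. Integrating \eqref{hier} along ingoing rays then gives $|h_k|\lesssim\delta$.
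\end{proof}

We turn to the core. In the next two lemmas $\eta$ is a sufficiently small constant, independent of $\delta$.

\begin{lemma}\label{lem:low}
If $\cN(t)\le\eta$, then $\|\kappa\|_{H^s}\lesssim\cN^2$, $\|n-1\|_{H^{s+1}}\lesssim\cN$, and
\begin{equation}\label{low}
\|b\|_{H^0}+\|P\|_{H^0}\lesssim|\e(t,1)|+m(t,1)^{1/2}\lesssim\delta .
\end{equation}
\end{lemma}
\begin{proof}
The space $H^s$ is an algebra, stable under composition with smooth functions. So $\|S\|_{H^s}\lesssim\cN^2$ and $\|F_1\|_{H^s}\lesssim\cN$. Since $\|S(\lambda\,\cdot)\|_{H^s}\le\lambda^{-4}\|S\|_{H^s}$ for $\lambda\le1$, the bound for $\kappa$ follows from \eqref{kappa}. The gradient of $\log n$ at $z\in\R^8$ is $F_1z$, and $n=1$ at $z=0$. This gives the bound for $n$.

By Sobolev embedding, Lemma~\ref{lem:recover} applies to $\Sigma_t\cap\{x\le1\}$. The norms in \eqref{low} are constant multiples of the $L^2(0,1)$ norms of $w\e$ and of $wT\e=\frac w2(\psi_+-\psi_-)$. So \eqref{low} follows from \eqref{recover} and \eqref{ext}.
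\end{proof}

Put $f=x^{7/2}\Delta^{s/2}b$, $p=x^{7/2}\Delta^{s/2}P$ and $V_*=\frac{35}{4x^2}$, and define
\[
\cF(t)=\int_0^1\Big(\frac12\big(p^2+f_x^2+V_*f^2\big)+\frac x2\,pf_x\Big)dx .
\]
By Hardy's inequality in $\R^8$, $\cF\simeq\|\Delta^{s/2}b\|_{H^1}^2+\|\Delta^{s/2}P\|_{H^0}^2$.

\begin{lemma}\label{lem:damp}
If $\cN(t)\le\eta$, then $\cN^2\lesssim\cF+\delta^2$ and $\frac d{dt}\cF\le-c\cF+C\delta^2$, with $c>0$.
\end{lemma}
\begin{proof}
For radial functions, $\|b\|_{H^{s+1}}\lesssim\|\Delta^{s/2}b\|_{H^1}+\|b\|_{H^0}$. This is interior elliptic regularity near $x=0$, and a one-dimensional estimate near $x=1$. The same holds for $P$ with one derivative less. The first claim now follows from Lemma~\ref{lem:low}.

Let $\cN_-=\|b\|_{H^{s+3/4}}+\|P\|_{H^{s-1/4}}$. By interpolation and \eqref{low}, for every $\theta>0$,
\begin{equation}\label{interp}
\cN_-\le\theta\cN+C_\theta\delta .
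\end{equation}
Apply $x^{7/2}\Delta^{s/2}$ to the evolution equations in \eqref{core}. This gives
\[
\partial_tf=np+x^{7/2}E_1,\qquad \partial_tp=n(f_{xx}-V_*f)+x^{7/2}E_2,
\]
where
\[
E_1=[\Delta^{s/2},n]P,\qquad E_2=[\Delta^{s/2},n]\Delta b+\Delta^{s/2}\big(nF_1\,x\partial_xb+nF_2\big).
\]
In each term of the commutators at least one derivative falls on $n$. Also $\|F_2\|_{H^s}\lesssim\|b\|_{H^s}+\|\kappa\|_{H^s}$. The Leibniz rule, Sobolev embedding and Lemma~\ref{lem:low} therefore give
\[
\|E_1\|_{H^1}+\|E_2\|_{H^0}\lesssim\cN_-+\cN^2 .
\]
We differentiate $\cF$ and integrate by parts, using $(xV_*)'=-V_*$ and $|n-1|+|n_x|\lesssim\cN$. There is no boundary term at $x=0$, and we find
\begin{align*}
\frac{d\cF}{dt}={}&n\Big(\frac38(f_x+p)^2-\frac18(f_x-p)^2-\frac14V_*f^2\Big)\Big|_{x=1}
-\frac14\int_0^1\big(p^2+f_x^2+V_*f^2\big)dx\\
&+O\big(\cN\cF+\cF^{1/2}(\cN_-+\cN^2)\big).
\end{align*}
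Only the incoming combination $f_x+p$ has the wrong sign. Since $f=(\partial_x^2-V_*)^{s/2}\varphi$ and $p=(\partial_x^2-V_*)^{s/2}T\varphi$, it equals $\partial_x^sD_+\varphi$ plus a linear combination of $\varphi$ and $\partial_x^iD_\pm\varphi$, $i\le s-1$. At $x=1$ these lower order terms are $O(\cN_-)$ by the trace theorem. Lemma~\ref{lem:high} with $k=s+1$ thus gives $|f_x+p|\lesssim\delta+\cN_-$ at $x=1$. Hence
\[
\frac{d\cF}{dt}\le-2c\cF+C\big(\delta^2+\cN_-^2+\cN^4\big)
\]
for some $c>0$. We conclude by \eqref{interp} and the first claim, taking $\theta$ and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The function $\cN$ is continuous, and $\cN(0)\lesssim\delta$ by Lemma~\ref{lem:data}. As long as $\cN\le\eta$, Lemma~\ref{lem:damp} gives $\cF\lesssim\delta^2$, and so $\cN\lesssim\delta$. For small $\delta$ this bound therefore holds on $[0,t_1]$. For $x\le1$, \eqref{unif} follows from it by Sobolev embedding and Lemma~\ref{lem:axis}. For $x\ge1$ it follows from Lemma~\ref{lem:ext}. Finally $|\log n|\le\int_0^\infty|\ell|\,dx\lesssim\delta$.
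\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{ss:thm}
Repeated use of Lemma~\ref{lem:cont} shows that $\Sigma_t$ exists for all $t\ge0$. So the development contains a region $[0,\infty)\times\R^4$ on which \eqref{polar} and \eqref{unif} hold. From now on we work in this region. Since $n\simeq1$, $x$ tends to infinity along each outgoing ray. Let $\tau$ be the value of $t$ at the past endpoint of the outgoing ray through a point. Thus $\tau$ labels the cones $C_\tau$, it vanishes outside $C_0$, and
\begin{equation}\label{ttau}
\tau\le t\le\tau+2x .
\end{equation}

\begin{lemma}\label{lem:decay}
The limit $m_\infty(\tau)$ of $m$ along $C_\tau$ exists, and on $C_\tau$
\begin{equation}\label{conedecay}
m+\frac{\varphi^2}x+\int_0^\infty w^2\psi_+^2\,dx\lesssim m_\infty(\tau)\lesssim\delta^2(1+\tau)^{-3}.
\end{equation}
\end{lemma}
\begin{proof}
Write $h=D_+\varphi$. By \eqref{ode},
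\begin{equation}\label{hpsi}
|h-w\psi_+|\lesssim|\varphi|/x+m/w .
\end{equation}
By \eqref{Dm} and \eqref{unif}, $D_+m$ is therefore integrable along $C_\tau$, and the limit exists. Since $\e\to0$ at infinity, Lemma~\ref{lem:recover} with $x_2\to\infty$ gives the first inequality. Along ingoing rays $D_-m\ge-C\delta^4x^{-2}$ for $x\ge1$. Letting $x\to\infty$, we see that $m_\infty$ is nonincreasing.

Define, with integrals over $C_\tau$,
\[
\cE_0(\tau)=\int_0^\infty h^2dx,\qquad \cE_1(\tau)=\int_0^\infty ah^2dx .
\]
By Hardy's inequality $\int\varphi^2x^{-2}\le4\cE_0$, and by \eqref{unif} $\int m^2w^{-2}\lesssim\delta m_\infty$. Lemma~\ref{lem:recover} and \eqref{hpsi} give $m_\infty\simeq\int w^2\psi_+^2\lesssim\cE_0+\delta m_\infty$. Hence
\begin{equation}\label{mE}
m_\infty\lesssim\cE_0,\qquad\int_0^\infty m^2w^{-2}dx\lesssim\delta\,\cE_0 .
\end{equation}

In the coordinates $(\tau,x)$ the coordinate fields are $\partial_\tau$ and $D_+$, and $D_-=D_+-\nu^{-1}\partial_\tau$, where $\nu=-dx/d\tau$ along ingoing rays. By \eqref{frame}, $D_+\log\nu=\ell$. Since $\nu=\frac12$ on the axis, $\nu\simeq1$. Equation \eqref{main} becomes $\partial_\tau h=D_+(\nu h)-\nu G$. We multiply by $2ah$ and integrate. The boundary terms vanish, by \eqref{unif} at infinity and because $\varphi=x^{7/2}b$ at the axis. We obtain
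\[
\frac{d\cE_1}{d\tau}=\int_0^\infty\nu\Big(-(a'-a\ell)h^2+\big((aV)'+a\ell V\big)\varphi^2-2ah(G-V\varphi)\Big)dx .
\]
Here $a'\ge\frac12$ and $(aV)'\le0$. By \eqref{unif} and \eqref{coef},
\[
a|\ell|\lesssim\delta,\qquad a|G-V\varphi|\lesssim\delta|\varphi|/x+m/w .
\]
By Hardy's inequality and \eqref{mE}, the terms containing $\ell$ or $G-V\varphi$ contribute $O(\delta^{1/2}\cE_0)$. Therefore
\begin{equation}\label{rp}
\frac{d\cE_1}{d\tau}\le-c\,\cE_0 .
\end{equation}
Since $|h|\lesssim\delta(1+x)^{-2}$, we have $\cE_1(0)\lesssim\delta^2$, and $\cE_1\lesssim X\cE_0+\delta^2X^{-2}$ for every $X>0$. Optimizing in $X$ gives $\cE_1^{3/2}\lesssim\delta\cE_0$. So \eqref{rp} implies $\cE_1\lesssim\delta^2(1+\tau)^{-2}$. Finally, by monotonicity, \eqref{mE} and \eqref{rp},
\[
\frac\tau2\,m_\infty(\tau)\lesssim\int_{\tau/2}^\tau\cE_0\,d\tau'\lesssim\cE_1(\tau/2)\lesssim\delta^2(1+\tau)^{-2}.
\]
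For $\tau\le1$ we use $m_\infty\lesssim\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1: The Bondi mass.} The Hawking mass is $\frac R2(1-\frac Z4)(1+\frac Z4)$. Along $C_\tau$ we have $\e\to0$, $Ry\to1$ and $R\mu\to\frac3{16}m_\infty$, by \eqref{back}. So \eqref{Z} gives $M(\tau)=\frac14+\frac3{16}m_\infty(\tau)$, and \eqref{bondi} follows from Lemma~\ref{lem:decay}.

\smallskip
\textbf{Step 2: Decay for $x\le1$.} By \eqref{low}, \eqref{ttau} and \eqref{conedecay}, $\|b\|_{H^0}+\|P\|_{H^0}\lesssim\delta(1+t)^{-3/2}$. Interpolating with $\cN\lesssim\delta$, where $s=20$, we get
\[
\|b\|_{C^1}+\|P\|_{C^0}\lesssim\|b\|_{H^6}+\|P\|_{H^5}\lesssim\delta(1+t)^{-15/14}.
\]
By \eqref{kappa}, $\|\kappa\|_{C^0}\lesssim(\|b\|_{C^1}+\|P\|_{C^0}+\|\kappa\|_{C^0})^2$, so $\kappa$ obeys the same bound. Hence
\begin{equation}\label{indecay}
|\e|+|D_\pm\e|+\mu+|\ell|\lesssim\delta(1+t)^{-1}\qquad(x\le1).
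\end{equation}

\smallskip
\textbf{Step 3: Decay for $x\ge1$.} We claim that
\begin{equation}\label{outdecay}
|D_+\varphi|+|D_-\varphi|+x^{-1/2}|\varphi|+m\lesssim\delta(1+\tau)^{-1}.
\end{equation}
For $\varphi$ and $m$ this is contained in \eqref{conedecay}, or in \eqref{ext} outside $C_0$. On any unit interval of $C_\tau\cap\{x\ge1\}$, the function $D_+\varphi$ is $O(\delta(1+\tau)^{-3/2})$ in $L^2$ by \eqref{conedecay} and \eqref{hpsi}. It is $O(\delta)$ in $C^2$ by Lemma~\ref{lem:high}. By interpolation it is $O(\delta(1+\tau)^{-9/8})$ pointwise. Outside $C_0$ we use \eqref{ext} again. For $D_-\varphi$ we integrate $D_+(D_-\varphi)+\ell D_-\varphi=G$ along the outgoing ray, starting from $\Sigma_0$ or from $x=1$. The initial value is bounded by the data or by \eqref{indecay}, and $|G|\lesssim\delta x^{-5/2}(1+\tau)^{-1}$ by \eqref{ext}. This proves \eqref{outdecay}.

By \eqref{ttau}, $1+t+x\lesssim\tau+x\le x(1+\tau)$. The bound for $\e$ in \eqref{decay} follows from $|\e|\lesssim\delta/x$ and \eqref{outdecay}. The bounds for $D_\pm\e=(D_\pm\varphi-w'\e)/w$ and for $|L-1|\lesssim|\e|+m/x$ follow as well. Also $|\ell|\lesssim\delta x^{-2}(1+\tau)^{-1}$. We integrate $\partial_x\log n=\ell$, using \eqref{indecay} and the fact that $\tau\ge t/2$ for $x\le t/4$. This gives $|n-1|\lesssim\delta/(1+t)$ and completes the proof of \eqref{decay}.

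\smallskip
\textbf{Step 4: Completeness.} We have $\mathcal L_T\,dx=0$ and $\mathcal L_T(n\,dt)=-\ell\,dx$. By \eqref{DA},
\[
T\log L=\frac{2r}{W_0}\,\partial_xB\;T\e=O(|T\e|),
\]
since $x|\partial_xB|\lesssim1$. So in an orthonormal frame containing $T/L$, the components of $\mathcal L_Tg$ are bounded by $C(|T\e|+|\ell|)\lesssim\delta/(1+t)$.

Let $\zeta$ be a future directed causal geodesic, with an affine parameter, and let $E=-g(\dot\zeta,T)$. Then $E\simeq\dot t$, and all frame components of $\dot\zeta$ are $O(E)$. From $\dot E=-\frac12(\mathcal L_Tg)(\dot\zeta,\dot\zeta)$ we get $|\frac d{dt}\log E|\le C\delta/(1+t)$. Hence $E\le C_\zeta(1+t)^{C\delta}$. As $|dx/dt|\le n$, the pair $(\zeta,\dot\zeta)$ stays in a compact set while $t$ is bounded. So $\zeta$ reaches all later values of $t$, and its affine length, which is comparable to $\int dt/E$, is infinite.

Every point of the future development is joined to $\Sigma_0$ by a causal geodesic. We have just seen that these geodesics never leave our region, so it is the whole future development.
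\end{proof}

\appendix
\section{Well-posedness}\label{app}
This appendix constructs the initial data and proves the continuation statement used in Subsection~\ref{ss:thm}.

\begin{lemma}\label{lem:data}
If $\|(\e_0,\e_1)\|\le\delta$ with $\delta$ small, then there is a unique smooth biaxial vacuum initial data set on $\R^4$ with $Tr=0$, $\e=\e_0$ and $T\e=\e_1$. It satisfies $A>0$, $|\varphi|\lesssim\delta$, $|m|\lesssim\delta^2$ and $\cN(0)\lesssim\delta$.
\end{lemma}
\begin{proof}
The constraints are the two equations \eqref{DA}, see \cite{BCS}. Their difference determines $TA$, which is the remaining component of the second fundamental form. Their sum is the linear equation
\[
(r^2A)'=2rW_0U(B)-\frac{2r}{W_0}\big((B')^2+\e_1^2\big)r^2A .
\]
It has exactly one solution with $A$ bounded at $x=0$. This solution is smooth and even, with $A(0)=1$, and it is positive because $U(B)>0$.

The estimates in the proof of Lemma~\ref{lem:low} show that \eqref{kappa} is a contraction for $\kappa$ in a ball of radius $C\delta^2$ in $H^s$. By uniqueness its fixed point is our solution, so $\cN(0)\lesssim\delta$ and $|m|\lesssim\delta^2$ for $x\le1$. For $x\ge1$, integrating $\varphi'$ gives $|\varphi|\lesssim\delta$. By \eqref{Dm} and \eqref{ode}, $|m'|\lesssim(\delta^2+m^2)x^{-2}$ as long as $m$ is small. Hence $|m|\lesssim\delta^2$.

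The metric induced on a polar slice is
\begin{equation}\label{cart}
f_1\,g_{\R^4}+f_2\,(x\,dx)^2+f_3\,\big(\tfrac12x^2\sigma_3\big)^2,
\end{equation}
where $f_1=r^2e^{2B}/x^2$, $f_2=(L^2-f_1)/x^2$ and $f_3=r^2(e^{-4B}-e^{2B})/x^4$. The two one-forms in \eqref{cart} are smooth on $\R^4$, and the $f_i$ are smooth functions of $(x^2,b,\kappa)$. The second fundamental form is obtained by applying $T/(2L)$ to the $f_i$. So the data are smooth at the origin.
\end{proof}

The data are invariant under the subgroup of $O(4)$ generated by $U(2)$ and complex conjugation. By the theorem of Choquet-Bruhat and Geroch \cite{CBG}, smooth vacuum data have a unique maximal globally hyperbolic development, into which every other such development embeds. The group acts on it by isometries, which gives the form \eqref{ansatz}.

The points fixed by the stabilizer of a unit vector form a totally geodesic, globally hyperbolic surface. This surface is the double of the space of orbits across the axis. We label its null geodesics so that $v=-u=x$ on $\Sigma_0$. As in spherical symmetry \cite{Da}, the future part $\cQ$ of the space of orbits is then a relatively open subset of $\{|u|\le v\}$ which contains the causal past of each of its points. The slice $\Sigma_0$ is $\{u=-v\}$, and the axis lies in $\{u=v\}$. On the doubled surface $r$ is smooth and odd, with spacelike gradient at the axis. So the polar time $t$ is smooth and even, and the gauge \eqref{polar} is smooth wherever the slices exist.

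\begin{lemma}\label{lem:quadrant}
Let $q=(u_1,v_1)\in\cQ$ with $x(q)\ge\frac12$. Then $\cQ$ contains all points of $\{|u|\le v\}$ with $u\le u_1$. The integral curve of $\nabla r$ from $q$ stays in $\cR$ and reaches every $x\ge x(q)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:pos} and~\ref{lem:ext}, $x\ge\frac12$ at all points of $\cQ$ with $u\le u_1$ and $v\ge v_1$. Suppose that the first claim fails. Among the missing points choose one with least $v$, and then with least $u$. It is the future vertex of a small null rectangle which otherwise lies in $\cQ\cap\{x\ge\frac12\}$.

On this rectangle $x$ is bounded, because $\partial_ux<0$. By Lemma~\ref{lem:ext}, $B$, $\log A$, $\ell$, $G$ and $D_+\varphi$ are bounded. Integrating \eqref{main} and \eqref{frame} from the past sides of the rectangle, we bound $D_-\varphi$, $\log\partial_vx$ and $\log|\partial_ux|$. Thus $r$ and $B$ are bounded in $C^1$, and $\Omega^2=-4\partial_ur\,\partial_vr/A$ is bounded above and below.

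For $r>0$ the vacuum equations express $\partial_u\partial_v(r,B,\log\Omega)$ as a smooth function of $r$, $B$, $\Omega$ and the first derivatives of $r$ and $B$. So $\log\Omega$ is also bounded in $C^1$. The differentiated equations are linear in the highest derivatives, so all derivatives are bounded. Local existence for the characteristic problem now extends the solution past the vertex, which contradicts maximality.

On $\Sigma_0$ we have $\partial_vx=\frac12$. By \eqref{frame} and \eqref{ext}, $\partial_vx\simeq1$ wherever $x\ge\frac12$. Along the integral curve $u$ decreases and $v$ increases, so $dx\gtrsim dv$. The curve cannot cross $\Sigma_0$, which is itself an integral curve. It therefore stays in a compact subset of $\cR$ while $x$ is bounded. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:cont}
There is $t_0>0$ such that, for small $\delta$, if $\Sigma_t$ exists for $0\le t\le t_1$, then it exists for $0\le t\le t_1+t_0$.
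\end{lemma}
\begin{proof}
By Proposition~\ref{prop}, $\cN(t_1)\lesssim\delta$ and $n\simeq1$ for $t\le t_1$. The latter implies that $\Sigma_{t_1}$ is a Cauchy hypersurface. By \eqref{cart}, Lemma~\ref{lem:axis} and the embedding $H^{20}\subset C^{15}$, the data induced on $\Sigma_{t_1}\cap\{x\le1\}$ differ from those of the monopole by $O(\delta)$ in $C^{15}$.

We use local existence, persistence of regularity and continuous dependence for the vacuum equations in wave gauge relative to $g_0$ \cite{HKM,CB}. Smooth data on $\{x\le1\}$ which are close to those of $g_0$ in $C^{15}$ have a smooth development containing a fixed spacetime neighborhood of the ball $\{x\le\frac34\}$. On this neighborhood the metric is close to $g_0$ in $C^{10}$, and by uniqueness it is biaxial. By maximality this development embeds in ours.

Hence the axis continues for a fixed proper time $t_0$, and the integral curves of $\nabla r$ from it reach $x=\frac12$ within $\cR$. By Lemma~\ref{lem:quadrant} they reach every value of $x$.
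\end{proof}

\end{document}
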